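\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up for the dyadic Hall MHD]{A short proof of blow-up for a dyadic model of the Hall MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dai's blow-up theorem for a dyadic model of the Hall magnetohydrodynamics with nonlinear exponent $\theta>3$. Each equation is averaged in time, and the averages obey a single scalar recursion; no Lyapunov function is needed. A sign condition is imposed only on the initial data, whose size may be measured in $H^\gamma$ for any $\gamma<\theta-2$. This range is optimal. The theorem was originally stated for all $\gamma>0$, and we construct positive smooth solutions which contradict that statement for $\gamma\geq\theta-2$.

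\bigskip

CLASSIFICATION CODE: 35Q35, 35B44, 76W05.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a dyadic model for the incompressible Hall magnetohydrodynamics (Hall MHD)
\begin{equation}\label{pde}
\begin{split}
u_t+u\cdot\nabla u-B\cdot\nabla B+\nabla p&=\nu\Delta u,\\
B_t+u\cdot\nabla B-B\cdot\nabla u+d_i\nabla\times((\nabla\times B)\times B)&=\mu\Delta B,\\
\nabla\cdot u&=0.
\end{split}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the magnetic field $B$. The constants $\nu,\mu\geq0$ measure dissipation, and $d_i>0$ measures the Hall effect. For weak solutions, well-posedness and singularities of \eqref{pde}, see \cite{ADFL,CDL,CW}. Dai \cite{Dai} derived from \eqref{pde} the model
\begin{equation}\label{model}
\begin{split}
a_j'&=-\nu\lambda_j^2a_j+\lambda_{j-1}^\theta\left(a_{j-1}^2-b_{j-1}^2\right)-\lambda_j^\theta\left(a_ja_{j+1}-b_jb_{j+1}\right),\\
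b_j'&=-\mu\lambda_j^2b_j+\lambda_j^\theta\left(b_ja_{j+1}-a_jb_{j+1}\right)
+d_i\left(\lambda_{j-1}^{\theta+1}b_{j-1}^2-\lambda_j^{\theta+1}b_jb_{j+1}\right)
\end{split}
\end{equation}
for $j\geq1$. Here $a_0=b_0=0$, $\lambda_j=\lambda^j$ with $\lambda>1$, and $\theta=\frac{5-\delta}2$, where $\delta$ is the intermittency dimension. Write $\|a\|_s^2=\sum_j\lambda_j^{2s}a_j^2$. The blow-up theorem \cite[Theorem 7.1]{Dai} asserts the following for $\theta>3$ and every $\gamma>0$.

\begin{itemize}
\item[$(\mathrm B_\gamma)$] There is a constant $M_0$, independent of the solution, such that every positive solution of \eqref{model} with $\|a(0)\|_\gamma^2+\|b(0)\|_\gamma^2>M_0^2$ satisfies
\[
\|a\|_{\frac13\theta+\frac23\gamma}^3+\|b\|_{\frac13(\theta+1)+\frac23\gamma}^3\notin L^1_{\rm loc}([0,\infty)).
\]
\end{itemize}

When $b\equiv0$, system \eqref{model} is the Katz--Pavlovi\'c model, whose blow-up was studied in \cite{Ch,FP,KP,KZ}; see the survey \cite{CDF}. Cheskidov \cite{Ch} reached the range $\theta>3$ with a quadratic Lyapunov function. The proof in \cite{Dai} extends that function to \eqref{model}. It requires nine estimates of cubic terms, four compatibility conditions on the constants, a continuity lemma and a Riccati inequality. The same method is applied to a variant of \eqref{model} in \cite{Dai2}, and we know of no other proof for these systems. For scalar models there are shorter arguments based on a weighted linear sum of the modes, due to Jeong and Li \cite{JL} and, for super-exponential shells, to Zhang \cite{Zh}. These are the closest to ours. Like them, we test the equations linearly and let the incoming term $a_{j-1}^2$ dominate the outgoing term $a_ja_{j+1}$ above the regularity $\frac13\theta$. The result of \cite{JL} also needs a sign only at the initial time.

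Our proof does not sum the equations. We average each of them against $(1-t/T)^2$, as in the test function method of Mitidieri and Pohozaev \cite{MP}. This bounds each shell in terms of the higher ones. Taking a supremum then controls all high shells, where the coupling of $a$ and $b$ is of lower order, and finitely many backward steps control the others. (A pointwise backward propagation is used in \cite{Zh} for the opposite purpose of proving regularity.) There is no series to differentiate, no differential inequality to solve, and no coefficient to tune to $\lambda$ or $d_i$. The only tools are one integration by parts and the Cauchy--Schwarz inequality.

In Section \ref{sec-blow} we obtain the conclusion of $(\mathrm B_\gamma)$ for every $\gamma>0$, for nonnegative data that are large in $H^s$ with any fixed $s<\theta-2$. In particular, $(\mathrm B_\gamma)$ holds for $0<\gamma<\theta-2$. In Section \ref{sec-smooth} we show that $(\mathrm B_\gamma)$ is false in general for $\gamma\geq\theta-2$, so this correction to the statement is unavoidable. The argument in \cite{Dai} is carried out for small $\gamma<\theta-3$, after a reduction to that case. Since lowering $\gamma$ also strengthens the hypothesis on the data, the reduction gives blow-up for every $\gamma$ only for data that are large in a norm of small index. That statement is contained in Theorem \ref{thm-blow}.

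\section{Notions of solutions}

For $s\in\mathbb R$, let $H^s$ consist of the real sequences $v=(v_j)_{j\geq1}$ for which
\[
\|v\|_s=\Big(\sum_{j=1}^\infty\lambda_j^{2s}v_j^2\Big)^{\frac12}
\]
is finite. This quantity is nondecreasing in $s$. We work with the weak solutions of \cite{Dai}, and no energy inequality is assumed.

\begin{Definition}
A solution of \eqref{model} is a pair $a,b:[0,\infty)\to H^0$ whose components are $C^1$ and satisfy \eqref{model}. It is positive if $a_j(t),b_j(t)>0$ for all $j\geq1$ and $t\geq0$. It has nonnegative initial data if $a_j(0),b_j(0)\geq0$ for all $j\geq1$.
\end{Definition}

\section{Blow-up of solutions with nonnegative initial data}\label{sec-blow}

Throughout this section, $\lambda>1$, $\nu,\mu\geq0$ and $d_i>0$ are arbitrary.

\begin{Theorem}\label{thm-blow}
Let $\theta>3$, $\gamma>0$ and $s<\theta-2$. There is a constant $M_0$, depending only on $\gamma$, $s$ and the parameters of \eqref{model}, such that every solution with nonnegative initial data and $\|a(0)\|_s^2+\|b(0)\|_{s+1}^2>M_0^2$ satisfies
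\begin{equation}\label{blow}
\int_0^1\left(\|a(t)\|_{\frac13\theta+\frac23\gamma}^2+\|b(t)\|_{\frac13(\theta+1)+\frac23\gamma}^2\right)dt=\infty.
\end{equation}
The same holds with cubes in place of the squares in \eqref{blow}. In particular, $(\mathrm B_\gamma)$ holds for $0<\gamma<\theta-2$.
\end{Theorem}

\begin{proof}
Put $\sigma=\min\{\frac13\theta+\frac23\gamma,\ \theta-2\}$. Since $\theta>3$, we have $\sigma>\frac13\theta$. If the integral in \eqref{blow} is finite, Lemma \ref{le-bound} below gives
\[
\|a(0)\|_s^2+\|b(0)\|_{s+1}^2\leq K^2\sum_{j=1}^\infty\lambda_j^{2(s+2-\theta)}=:M_0^2<\infty.
\]
This proves \eqref{blow}, and the claim about cubes follows from $x^2\leq1+x^3$ for $x\geq0$. For $(\mathrm B_\gamma)$, take $s=\gamma$ and use $\|b(0)\|_\gamma\leq\|b(0)\|_{\gamma+1}$.
\end{proof}

\begin{Remark}
The flow does not preserve nonnegativity. For instance, $a(0)=0$ and $b(0)=(h,0,0,\dots)$ give $a_2'(0)=-\lambda^\theta h^2$. Theorem \ref{thm-blow} nevertheless applies to every solution with these data once $h$ is large.
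\end{Remark}

It remains to show that regularity of a solution limits the size of its data.

\begin{Lemma}\label{le-bound}
Let $\frac13\theta<\sigma\leq\theta-2$. There is a constant $K=K(\sigma,\theta,\lambda,\nu,\mu,d_i)$ such that every solution with nonnegative initial data and
\begin{equation}\label{reg}
\int_0^1\left(\|a(t)\|_\sigma^2+\|b(t)\|_{\sigma+\frac13}^2\right)dt<\infty
\end{equation}
satisfies $\lambda_j^{\theta-2}a_j(0)+\lambda_j^{\theta-1}b_j(0)\leq K$ for all $j\geq1$.
\end{Lemma}

\begin{proof}
Fix $n\geq0$; we bound the data in the shell $n+1$. All constants below depend only on $\sigma,\theta,\lambda,\nu,\mu,d_i$. In particular, they are independent of $n$ and of the solution.

\smallskip
\noindent\emph{Step 1: time averages.} Let $T=\lambda_n^{-2}\leq1$ and
\[
\langle f\rangle=\frac1T\int_0^T\Big(1-\frac tT\Big)^2f(t)\,dt,\qquad
A_j=\langle a_j^2\rangle^{\frac12},\qquad B_j=\langle b_j^2\rangle^{\frac12}.
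\]
The Cauchy--Schwarz inequality gives $|\langle fg\rangle|\leq\langle f^2\rangle^{\frac12}\langle g^2\rangle^{\frac12}$ and $|\langle f\rangle|\leq\langle f^2\rangle^{\frac12}$. After an integration by parts, it also gives
\[
\lambda_n^2f(0)+\langle f'\rangle=\frac2{T^2}\int_0^T\Big(1-\frac tT\Big)f(t)\,dt\leq2\lambda_n^2\langle f^2\rangle^{\frac12}.
\]
Hence, averaging \eqref{model}, we find for $j>n$
\begin{align}
\lambda_n^2a_j(0)+\lambda_{j-1}^\theta A_{j-1}^2
&\leq\lambda_j^\theta A_jA_{j+1}+\lambda_j^\theta\left(B_jB_{j+1}+B_{j-1}^2\right)\notag\\
&\qquad+(2+\nu)\lambda_j^2A_j,\label{avg-a}\\
\lambda_n^2b_j(0)+d_i\lambda_{j-1}^{\theta+1}B_{j-1}^2
&\leq d_i\lambda_j^{\theta+1}B_jB_{j+1}+\lambda_j^\theta\left(A_jB_{j+1}+B_jA_{j+1}\right)\notag\\
&\qquad+(2+\mu)\lambda_j^2B_j.\label{avg-b}
\end{align}

\smallskip
\noindent\emph{Step 2: a recursion.} For $k\geq0$ set
\[
X_k=\lambda_n^{\theta-2}\lambda_k^{\sigma}A_{n+k},\qquad
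Y_k=\lambda_n^{\theta-1}\lambda_k^{\sigma+\frac13}B_{n+k},\qquad
m_k=\sup_{l\geq k}\max\{X_l,Y_l\}.
\]
The sequence $m_k$ is nonincreasing. Its terms are finite, because $X_l^2+Y_l^2$ is at most $\lambda_n^{2\theta}$ times the integral in \eqref{reg}. This is our only use of \eqref{reg}.

Take $j=n+k+1$. Multiply \eqref{avg-a} by $\lambda_n^{\theta-4}\lambda_k^{2\sigma-\theta}$ and \eqref{avg-b} by $d_i^{-1}\lambda_n^{\theta-3}\lambda_k^{2\sigma-\theta-\frac13}$. With $q=\lambda^{\theta-3\sigma}<1$, the results are
\begin{align}
&\lambda_n^{\theta-2}\lambda_k^{2\sigma-\theta}a_j(0)+X_k^2\notag\\
&\qquad\leq qX_{k+1}X_{k+2}+C\lambda_n^{-2}\lambda_k^{-\frac23}\left(m_{k+1}^2+Y_k^2\right)+C\lambda_k^{\sigma+2-\theta}X_{k+1},\label{X}\\
&d_i^{-1}\lambda_n^{\theta-1}\lambda_k^{2\sigma-\theta-\frac13}b_j(0)+Y_k^2\notag\\
&\qquad\leq qY_{k+1}Y_{k+2}+C\lambda_k^{-\frac23}m_{k+1}^2+C\lambda_k^{\sigma+\frac43-\theta}Y_{k+1}.\label{Y}
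\end{align}
Since $\sigma\leq\theta-2$, every power of $\lambda_n$ or $\lambda_k$ on the right is at most $1$. Drop the initial values, which are nonnegative, and use \eqref{Y} to bound $Y_k^2$ in \eqref{X}. Then both $X_k^2$ and $Y_k^2$ are at most $(q+C_1\lambda_k^{-2/3})m_{k+1}^2+C_1m_{k+1}$, for some constant $C_1$. This expression is nonincreasing in $k$, so
\begin{equation}\label{rec}
m_k^2\leq\left(q+C_1\lambda_k^{-\frac23}\right)m_{k+1}^2+C_1m_{k+1},\qquad k\geq0.
\end{equation}

\smallskip
\noindent\emph{Step 3: conclusion.} Let $N\geq0$ be the least integer with $C_1\lambda_N^{-2/3}\leq\frac12(1-q)$. Since $m_{N+1}\leq m_N<\infty$, inequality \eqref{rec} with $k=N$ yields
\[
m_N\leq\frac{2C_1}{1-q}.
\]
Applying \eqref{rec} successively with $k=N-1,\dots,0$, we get $m_0\leq C$. Finally, \eqref{X} and \eqref{Y} with $k=0$ give
\[
\lambda_n^{\theta-2}a_{n+1}(0)+\lambda_n^{\theta-1}b_{n+1}(0)\leq C\left(m_0^2+m_0\right)\leq C_2.
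\]
As $n\geq0$ was arbitrary, the lemma holds with $K=\lambda^{\theta-1}C_2$.
\end{proof}

\begin{Remark}
The signs of the terms coupling $a$ and $b$ were never used. Thus Theorem \ref{thm-blow} also holds for the model of \cite{Dai2} with $d_i>0$, in which these signs are reversed.
\end{Remark}

\section{Existence of large positive smooth solutions}\label{sec-smooth}

This section plays no part in the proof of blow-up. Its purpose is to show that the restriction $\gamma<\theta-2$ cannot be removed. We use an invariant region, a device applied to the scalar model by Barbato, Morandin and Romito \cite{BMR}.

\begin{Theorem}\label{thm-smooth}
Let $\theta>3$, $d_i>0$, $\mu>\nu>0$ and $\lambda>\sqrt2$. For every $M>0$, system \eqref{model} has a positive solution with
\[
\|a(0)\|_{\theta-2}>M\qquad\text{and}\qquad\sup_{t\geq0}\left(\|a(t)\|_s+\|b(t)\|_s\right)<\infty\quad\text{for all }s.
\]
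Consequently, for these parameters $(\mathrm B_\gamma)$ fails for every $\gamma\geq\theta-2$.
\end{Theorem}

\begin{proof}
In the variables $x_j=\lambda_j^{\theta-2}a_j$ and $y_j=d_i\lambda_j^{\theta-1}b_j$, system \eqref{model} reads
\begin{equation}\label{xy}
\begin{split}
\lambda_j^{-2}x_j'&=-\nu x_j+\lambda^{\theta-4}x_{j-1}^2-\lambda^{2-\theta}x_jx_{j+1}
+\frac{\lambda^{1-\theta}y_jy_{j+1}-\lambda^{\theta-2}y_{j-1}^2}{d_i^2\lambda_j^2},\\
\lambda_j^{-2}y_j'&=-\mu y_j+\lambda^{\theta-3}y_{j-1}^2+\lambda^{2-\theta}y_jx_{j+1}-\lambda^{1-\theta}(x_j+y_j)y_{j+1}.
\end{split}
\end{equation}
Put $c=\frac12\min\{\lambda^{-1},d_i\}$. Choose $\eta>0$ small, then $L\geq1$ large, and then $\varepsilon>0$ small, so that
\begin{gather*}
\eta<\nu,\qquad2\eta<\mu-\nu,\qquad L\left(\lambda^2(\mu-\eta)-2(\mu+\eta)\right)>\lambda^{\theta-1},\\
\varepsilon\leq\eta,\qquad2L\varepsilon^2\leq\eta,\qquad\lambda^{\theta-4}\varepsilon<\nu-\eta.
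\end{gather*}
Given $r\in(0,1)$, pick $0<\kappa<\min\{r,\frac12c\varepsilon\}$ and take the data
\[
x_j(0)=\tfrac12\varepsilon r^{2^j},\qquad y_j(0)=\kappa^{3^j}.
\]
Truncate \eqref{xy} to $1\leq j\leq J$ by setting $x_{J+1}=y_{J+1}=0$. We claim that the solution of the truncated system stays in the region
\begin{equation}\label{region}
x_j<\varepsilon r^{2^j},\qquad0<y_j<cx_j,\qquad y_{j+1}<Ly_j^2,\qquad1\leq j\leq J.
\end{equation}
It starts there, because $3^j\geq2^j+1$ and $y_{j+1}(0)\leq y_j(0)^3$.

In the closure of the region, all components lie in $[0,\varepsilon]$. Moreover, $d_i^{-2}y_jy_{j+1}\leq\varepsilon x_j$, $d_i^{-2}y_{j-1}^2\leq\frac12x_{j-1}^2$ and $(x_j+y_j)y_{j+1}\leq2L\varepsilon^2y_j$. Therefore \eqref{xy} implies
\begin{equation}\label{two-sided}
\begin{split}
-(\nu+\eta)x_j+\tfrac12\lambda^{\theta-4}x_{j-1}^2&\leq\lambda_j^{-2}x_j'\leq-(\nu-\eta)x_j+\lambda^{\theta-4}x_{j-1}^2,\\
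-(\mu+\eta)y_j&\leq\lambda_j^{-2}y_j'\leq-(\mu-\eta)y_j+\lambda^{\theta-3}y_{j-1}^2.
\end{split}
\end{equation}
In particular, up to and including a first exit time,
\begin{equation}\label{lower}
y_j(t)\geq y_j(0)e^{-(\mu+\eta)\lambda_j^2t}>0.
\end{equation}
At such a time, one of the three upper bounds in \eqref{region} would be attained, and the corresponding difference would have a nonnegative derivative. Each case contradicts \eqref{two-sided}.
\begin{itemize}
\item[(i)] If $x_j=\varepsilon r^{2^j}$, then $x_{j-1}^2\leq\varepsilon x_j$, and
\[
\lambda_j^{-2}x_j'\leq\left(\lambda^{\theta-4}\varepsilon-\nu+\eta\right)x_j<0.
\]
\item[(ii)] If $y_j=cx_j$, then
\[
\lambda_j^{-2}(y_j-cx_j)'\leq-(\mu-\nu-2\eta)y_j+c\lambda^{\theta-4}\left(c\lambda-\tfrac12\right)x_{j-1}^2<0.
\]
\item[(iii)] If $y_{j+1}=Ly_j^2$, then $j<J$, and
\[
\lambda_j^{-2}(y_{j+1}-Ly_j^2)'\leq\left(\lambda^{\theta-1}-L\lambda^2(\mu-\eta)+2L(\mu+\eta)\right)y_j^2<0.
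\]
\end{itemize}
This proves the claim. Since the region is bounded, the truncated solution is global.

For each $j$, the functions $x_j,y_j$ and their derivatives are bounded uniformly in $J$ and $t$. By the Arzel\`a--Ascoli theorem and a diagonal argument, every component converges locally uniformly along some sequence $J\to\infty$. The limit satisfies \eqref{xy} in integral form, hence classically. It inherits \eqref{lower} and the bounds $y_j\leq cx_j\leq c\varepsilon r^{2^j}$. Thus $(a,b)$ is a positive solution, bounded in every $H^s$. Finally, $\varepsilon$ does not depend on $r$, so
\[
\|a(0)\|_{\theta-2}^2=\frac{\varepsilon^2}4\sum_{j=1}^\infty r^{2^{j+1}}\longrightarrow\infty\qquad\text{as }r\to1.
\]
The last assertion follows from $\|a(0)\|_\gamma\geq\|a(0)\|_{\theta-2}$ for $\gamma\geq\theta-2$.
\end{proof}

\begin{Remark}
The conditions $\mu>\nu$ and $\lambda>\sqrt2$ are needed only to accommodate a strictly positive $b$. If we take $y\equiv0$, the first line of \eqref{two-sided} and case (i) show that the region $0<x_j<\varepsilon r^{2^j}$ is invariant. Hence the range $s<\theta-2$ in Theorem \ref{thm-blow} is optimal for all $\lambda>1$, $\nu>0$ and $\mu\geq0$.
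\end{Remark}

\end{document}
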